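\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title[Subrings of polynomial rings]{Polynomial rings have $X^{c\log X}$ subrings of index at most $X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_A(X)$ be the number of subrings of index at most $X$ in a finitely generated commutative ring $A$. This function has been studied extensively when $A$ has finite additive rank. We show that in general it either grows polynomially or satisfies $\log N_A(X)\asymp(\log X)^2$, and we determine the growth constant whenever $A$ is smooth over $\Z$ or over a finite field. For $A=\Z[x_1,\ldots,x_r]$ we obtain $\log_2N_A(X)\sim\frac{4^{r-1}}{2^r+1}(\log_2X)^2$. For $\Z[x]$ we prove an asymptotic formula for $N_A(X)$ itself and find the distribution of the quotient by a random subring. We also show that there are $X^{(1/32+o(1))\log_2X}$ indecomposable orders, of all ranks together, with absolute discriminant at most $X$. The main tool is a container theorem for the subrings of an arbitrary finite commutative ring.
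\end{abstract}

\maketitle

\section{Introduction}

This article is about counting the subrings of finite index in a commutative ring, and about the finite abelian groups that occur as quotients by them. Most work on this subject concerns $\Z^n$ and rings of integers of number fields. We consider arbitrary finitely generated rings, of which the polynomial rings over $\Z$ are the universal examples.

All rings are commutative with identity, and subrings contain the identity. We write $a_m(A)$ for the number of subrings of additive index $m$ in $A$, and $N_A(X)=\sum_{m\le X}a_m(A)$. The \emph{corank} of a subring $R$ of finite index is the least number of generators of the group $A/R$. The letter $p$ always denotes a prime.

\begin{question}
Let $A$ be a finitely generated ring. How fast does $N_A(X)$ grow? What is the structure of $A/R$ for a typical subring $R$ of large index?
\end{question}

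We first recall what is known in finite rank. There $N_A(X)$ grows polynomially and satisfies an asymptotic formula \cite{dSG}. Kaplan, Marcinek, and Takloo-Bighash find its shape for $\Z^n$ when $n\le5$ \cite{KMT}, and Brakenhoff and Isham give lower bounds for every $n$ \cite{Brakenhoff,Isham}. Isham and Kaplan use these bounds to show that for large $n$ most subrings of $\Z^n$ have large corank, in contrast with the Cohen--Lenstra behavior of sublattices \cite{IK}. See \cite{BS,Ray} for recent work on the numbers $a_{p^e}(\Z^n)$.

For finitely generated rings in general, Segal studies the growth of the number of \emph{ideals} \cite{Segal}. Subrings turn out to be far more numerous. Our first theorem determines their rate of growth in every smooth ring. Put
\[
\gamma(\rho)=\frac{\rho^2}{4(\rho+1)}.
\]

\begin{thm}\label{thm:smooth}
Let $r\ge1$. Let $A$ be a nonzero finitely generated ring that is smooth of relative dimension $r$ over $\Z$ or over a finite field. Put $\rho=2^r$ in the first case and $\rho=2^r-1$ in the second.
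\begin{enumerate}
\item If $p$ is not invertible in $A$, then $a_{p^e}(A)=p^{(\gamma(\rho)+o(1))e^2}$ as $e\to\infty$.
\item If $p_0$ is the least such prime, then $\log_{p_0}N_A(X)\sim\gamma(\rho)(\log_{p_0}X)^2$ as $X\to\infty$.
\item Suppose that $A$ is smooth over $\Z$, that $p$ is not invertible in $A$, and that $\epsilon>0$. The proportion of subrings of index $p^e$ with corank at least $\big(\frac{\rho+2}{2\rho+2}-\epsilon\big)e$ tends to $1$.
\end{enumerate}
\end{thm}
\noindent For example, the constants for $\Z[x]$, $\Z[x,y]$, $\F_p[x]$, and $\F_p[x,y]$ are $\frac13$, $\frac45$, $\frac18$, and $\frac9{16}$.

For $\Z[x]$ we obtain an asymptotic formula. The corank has a discrete Gaussian distribution, and almost all subrings of index at most $X$ have index a power of $2$. Define
\[
\vartheta_p(e)=\sum_{k\in\Z}p^{-3(k-2e/3)^2},
\]
which depends only on $p$ and on $e$ modulo $3$.

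\begin{thm}\label{thm:Zx}
Fix $p$ and let $e\to\infty$.
\begin{enumerate}
\item We have
\[
a_{p^e}(\Z[x])\sim\frac{\vartheta_p(e)}{\prod_{i\ge1}(1-p^{-i})}\,p^{e^2/3+e+1}.
\]
\item Uniformly for $e/2\le k\le e$, the proportion of subrings $R$ of index $p^e$ with
\[
\Z[x]/R\cong(\Z/p^2\Z)^{e-k}\times(\Z/p\Z)^{2k-e}
\]
is $p^{-3(k-2e/3)^2}/\vartheta_p(e)+o(1)$.
\item As $X\to\infty$ we have $N_{\Z[x]}(X)\sim a_{2^e}(\Z[x])$, where $e=\lfloor\log_2X\rfloor$.
\end{enumerate}
\end{thm}

Without any smoothness hypothesis there are exactly two types of growth.

\begin{thm}\label{thm:gap}
Let $A$ be a finitely generated ring. If $A/pA$ is finite for every $p$, then $N_A(X)$ is bounded by a power of $X$. Otherwise $\log N_A(X)\asymp(\log X)^2$. Moreover, if $A/pA$ has Krull dimension $r\ge1$, then $a_{p^e}(A)\ge p^{(\gamma(2^r-1)-o(1))e^2}$.
\end{thm}

Our upper bounds are uniform in the ring, so they also apply in finite rank when the rank is allowed to vary. An \emph{order} is a ring that is free of finite rank over $\Z$ and has nonzero discriminant. It is \emph{indecomposable} if its only idempotents are $0$ and $1$. Some condition of this kind is needed for counting, since $R$ and $R\times\Z$ have the same discriminant.

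\begin{thm}\label{thm:orders}
The number of isomorphism classes of indecomposable orders of absolute discriminant at most $X$ is $X^{(1/32+o(1))\log_2X}$.
\end{thm}

These results have models in group theory \cite{LS}. Theorem \ref{thm:gap} corresponds to Shalev's gap theorem for pro-$p$ groups, in which the constant $\frac18$ also appears \cite{Shalev}. Theorem \ref{thm:smooth} corresponds to the count of congruence subgroups by Goldfeld, Lubotzky, and Pyber \cite{GLP}. On the geometric side, subalgebras of given codimension are parametrized by the moduli spaces of Ishii \cite{Ishii}, and Bozlee bounds the dimensions of these spaces for curves \cite{Bozlee}. Pflueger's conjectured bound for the effective weight of a numerical semigroup also has leading coefficient $\frac18$ \cite{Pflueger}.

Our lower bounds use the construction of \cite{Brakenhoff,Isham}: if $I$ is an ideal, then every subgroup between $\Z+I^2$ and $\Z+I$ is a subring. The work lies in showing that no other source of subrings does better. We prove that the subrings of any finite ring are approximately covered by a small number of intervals $W^2\subseteq R\subseteq W$ (Theorem \ref{thm:containers}). A sumset inequality then limits the size of these intervals.

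We do not determine the growth constant of a general singular ring, and Theorem \ref{thm:orders} gives no information on the exponent of $N_{\Z^n}(X)$ for a fixed $n$.

\section{Counting subgroups, ideals, and subrings}\label{sec:counting}

For a finite abelian $p$-group $G$ we write $\ell(G)=\log_p|G|$ for its length and $\rk G$ for its least number of generators. The \emph{colength} of a subgroup is the length of the quotient. If $V$ and $W$ are subgroups of a ring, then $VW$ is the subgroup generated by all products $vw$, and $W^2=WW$. A finite ring $B$ has \emph{embedding dimension at most $r$} if $\dim_{B/\m}\m/\m^2\le r$ for every maximal ideal $\m$.

The function $a_m(A)$ is multiplicative in $m$, because a subring $R$ of index $\prod p^{e_p}$ is the intersection of the subrings $R+p^{e_p}A$. We therefore concentrate on prime powers.

\begin{lem}\label{lem:birkhoff}
Let $G$ be a finite abelian $p$-group and let $\lambda_i=\rk p^{i-1}G$. The number of subgroups of colength $d$ is at most
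\[
8^d\max p^{\sum_id_i(\lambda_i-d_i)},
\]
where the maximum is over partitions $(d_i)$ of $d$ with $d_i\le\lambda_i$. In particular it is at most $8^dp^{d(\ell(G)-d)}$.
\end{lem}

\begin{proof}
By duality we may count subgroups $H$ of length $d$. Birkhoff's formula \cite{Birkhoff} says that the number of these with $\rk p^{i-1}H=d_i$ for all $i$ is
\[
\prod_ip^{d_{i+1}(\lambda_i-d_i)}\binom{\lambda_i-d_{i+1}}{d_i-d_{i+1}}_p.
\]
The Gaussian binomial coefficients satisfy $\binom ab_p\le4p^{b(a-b)}$. At most $d$ factors differ from $1$, and $d$ has at most $2^d$ partitions.
\end{proof}

The next inequality is the source of the number $2^r$ in Theorem \ref{thm:smooth}. It is a discrete relative of the complemented Brunn--Minkowski inequality \cite{MR}.

\begin{prop}\label{prop:product}
Let $B$ be a finite ring of $p$-power order and embedding dimension at most $r$, where $r\ge1$. For all subgroups $V,W\subseteq B$ and all integers $b\ge2$,
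\[
\ell(B/VW)\le\Big(\frac b{b-1}\Big)^{r-1}\ell(B/V)+b^{r-1}\ell(B/W).
\]
In particular $\ell(B/W^2)\le2^r\ell(B/W)$.
\end{prop}

\begin{proof}
We make several reductions, each of which preserves the colengths of $V$ and $W$ and does not decrease that of $VW$. Pass to associated graded objects for the powers of the radical of $B$, and extend scalars from $\F_p$ to its algebraic closure $k$. The ring is now a product of quotients of $k[x_1,\ldots,x_r]$. In a product $B_1\times B_2$, replace $V$ by the product of $V\cap B_1$ with the projection of $V$ to $B_2$, and do the same for $W$. This reduces us to one factor. Finally, take preimages in $k[x_1,\ldots,x_r]$ and pass to leading monomials.

It remains to show that if $S,T\subseteq\N^r$ omit $s$ and $t$ points, where $\N=\{0,1,\ldots\}$, then $S+T$ omits at most $(\frac b{b-1})^{r-1}s+b^{r-1}t$ points. If $r=1$, then every $n\ge s+t$ lies in $S+T$, since at most $s+t$ of its $n+1$ decompositions are excluded.

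For $r\ge2$, let $s_i$, $t_i$, $u_i$ count the points with last coordinate $i$ omitted by $S$, $T$, $S+T$. By induction,
\[
u_{i+j}\le\Big(\frac b{b-1}\Big)^{r-2}s_i+b^{r-2}t_j.
\]
The same inequality holds for the decreasing rearrangements $s^*,t^*,u^*$. Indeed, $\{i':s_{i'}\le s_i^*\}$ and $\{j':t_{j'}\le t_j^*\}$ omit at most $i$ and $j$ integers, so their sum omits at most $i+j$. Take $j=\lfloor n/b\rfloor$ and $i=n-j$, and sum over $n\ge0$. Each $j$ occurs $b$ times. For every $i_0$, at most $\frac b{b-1}(i_0+1)$ values of $n$ give $i\le i_0$. Since $s^*$ is decreasing, the result follows.
\end{proof}

Lewin shows that a subring of finite index contains an ideal of finite index \cite{Lewin}. We need an ideal whose colength is linear in that of the subring. Our argument is in the spirit of Flanders' theorem on spaces of matrices of bounded rank \cite{Flanders}. For an ideal $I\subseteq A$ and an additive character $\xi\colon A\to\Q/\Z$, define the ideal
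\[
I_\xi=\{x\in I:\xi(xI)=0\}.
\]

\begin{prop}\label{prop:ideal}
Let $R\subseteq A$ be a subring of index $p^e$.
\begin{enumerate}
\item Let $I$ be an ideal with $\ell(I/I_\xi)\le t$ for every character $\xi$ of $A/R$. Then there is an ideal $J\subseteq I$ with $\ell(I/J)\le2t$ and $J^2\subseteq R$.
\item There is an ideal $J$ with $\ell(A/J)\le4e$ and $J^2\subseteq R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use induction on $t$. If $t=0$, then $I^2\subseteq R$. Otherwise we may assume that $\ell(I/I_\xi)=t$ for some $\xi$. Put $I'=I_\xi$. Let $\chi$ be any character of $A/R$ and put $t'=\ell(I'/I'_\chi)$. Write $\hat\chi\colon I\to\Hom(I,\Q/\Z)$ for the map $x\mapsto\chi(x\,\cdot)$, and let $P$ and $Q$ be the images of $\hat\chi$ and $\hat\chi+\hat\xi$.

The group $P\cap Q$ contains $\hat\chi(I')$, so it has length at least $t'$. The restriction of $P+Q$ to $I'$ has length at least $t'$, and the kernel of this restriction contains $\hat\xi(I)$, which has length $t$. Hence
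\[
2t\ge\ell(P)+\ell(Q)=\ell(P\cap Q)+\ell(P+Q)\ge2t'+t.
\]
Thus $t'\le t/2$ for every $\chi$, and we apply the inductive hypothesis to $I'$.

(2) For each $\xi$, the map $x\mapsto\xi(x\,\cdot)$ sends $R$ to the dual of $A/R$, and its kernel lies in $A_\xi$. So $\ell(A/A_\xi)\le2e$, and (1) applies with $I=A$.
\end{proof}

\begin{cor}\label{cor:ambient}
Let $A$ be generated by $n$ elements. For each $p$ and $e\ge1$ there is a set of at most $p^{o(e^2)}$ ideals of colength at most $2^{n+3}e$ such that every subring of index $p^e$ contains one of them. The term $o(e^2)$ is uniform in $p$. In particular $a_{p^e}(A)\le p^{C_0e^2}$, with $C_0$ depending only on $n$.
\end{cor}

\begin{proof}
We take the ideals $J^2$ with $\ell(A/J)\le4e$. The finite ring $A/J^2$ has embedding dimension at most $n+1$, so Proposition \ref{prop:product} gives the bound on the colength. Since a group of length $N$ has at most $p^{N^2}$ subgroups, it remains to show that $A$ has at most $p^{o(t^2)}$ ideals of colength $t$. Such bounds go back to Segal \cite{Segal}, and we include a short proof.

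We may take $A=\Z[x_1,\ldots,x_n]$. Let $K\ge1$ be an integer. A monomial ideal of colength at most $t$ in $n+1$ variables has at most $\mu=K^{n+1}+(n+1)t/K$ minimal generators. Indeed, the generators whose $i$th exponent is at least $K$ lie on distinct lines in the $i$th direction, and each of these lines contains at least $K$ monomials outside the ideal. Taking leading monomials in the associated graded ring at a maximal ideal $\m$, we get $\dim_{A/\m}I/\m I\le\mu$ for every ideal $I$ of colength at most $t$.

There are at most $p^{nf}$ maximal ideals of index $p^f$. Choosing a composition series one step at a time, we find at most $2^tp^{(n+\mu)t}$ ideals of colength $t$. Since $K$ is arbitrary, this is $p^{o(t^2)}$.
\end{proof}

The following lemma passes from prime powers to all indices.

\begin{lem}\label{lem:global}
Let $b\ge0$ be a multiplicative function and let $\gamma>0$. Suppose that $b(p^e)\le p^{C_0e^2}$ for all $p$ and $e$, and that $b(p^e)\le p^{(\gamma+o(1))e^2}$ for each fixed $p$. If $m$ has no prime factor less than $p_0$, then for every $\epsilon>0$,
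\[
\log b(m)\le\frac{\gamma+\epsilon}{\log p_0}(\log m)^2+O_\epsilon(1).
\]
\end{lem}

\begin{proof}
Note that $\log p^{e^2}=(\log p^e)^2/\log p$. The first hypothesis gives the conclusion for $m=p^e$, with no error term, once $p$ is large. The second gives it for each of the remaining primes. Now use $\sum_p(\log p^{e_p})^2\le(\log m)^2$.
\end{proof}

We turn to lower bounds. Put $\alpha(\rho)=\frac{\rho+2}{2\rho+2}$.

\begin{prop}\label{prop:lower}
Let $\m$ be a maximal ideal of a finitely generated ring $A$, with $p\in\m$, and let $r\ge1$. Suppose that the completion of $A$ at $\m$ is $\mathfrak o[[x_1,\ldots,x_r]]$, where $\mathfrak o$ is an unramified extension of $\Z_p$ or a finite field. Put $\rho=2^r$ or $\rho=2^r-1$, respectively. Then $a_{p^e}(A)\ge p^{(\gamma(\rho)-o(1))e^2}$.
\end{prop}

\begin{proof}
Let $I=pA+\m^j$ and $w_j=\ell(A/I)$. Then $w_j$ is asymptotic to a constant times $j^r$. The vector space $I/I^2$ has dimension $w_{2j}$ in the first case and $w_{2j}-w_j$ in the second, so its dimension is asymptotic to $\rho w_j$. Choose $j$ with $w_j\sim\alpha(\rho)e$ and put $d=e+1-w_j$. Each subgroup $U$ of colength $d$ in $I$ that contains $I^2+p\Z$ gives a subring $\Z+U$ of index $p^e$, whose intersection with $I$ is $U$. There are at least $p^{d(\rho w_j-d)+o(e^2)}$ of these, and $d(\rho w_j-d)\sim\gamma(\rho)e^2$.
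\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose that every $A/pA$ is finite. By generic freeness, their dimensions are bounded by some $D$. Each group $A/mA$ is then a quotient of $\Z^D$, so $a_m(A)\le m^D$.

If $A/pA$ has dimension $r\ge1$, then $A$ surjects onto an $r$-dimensional domain over $\F_p$. This domain has a regular closed point, and Proposition \ref{prop:lower} gives the lower bound. Corollary \ref{cor:ambient} and Lemma \ref{lem:global} give $\log N_A(X)\ll(\log X)^2$.
\end{proof}

\section{The growth constant}\label{sec:constant}

In this section we prove Theorems \ref{thm:smooth} and \ref{thm:orders}. Corollary \ref{cor:ambient} reduces both problems to finite rings, where we use the following result.

\begin{thm}\label{thm:containers}
For every $p$ and $\epsilon>0$ there is a constant $C$ with the following property. Every ring $B$ of order $p^N$ has a family of at most $p^{\epsilon N^2+CN}$ pairs of subgroups $M\subseteq W$ such that
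\begin{enumerate}
\item each pair satisfies $\ell((W^2+M)/M)\le C$, and
\item for each subring $R$, some pair satisfies $M\subseteq R$ and $\ell(R/(R\cap W))\le C$.
\end{enumerate}
\end{thm}
\noindent We prove this in Section \ref{sec:containers}. We call a pair as in (2) a \emph{container} for $R$.

Suppose that $R$ has index $p^e$ and container $(M,W)$. Then $(R\cap W)/M$ is a subgroup of $W/M$ whose colength $d$ satisfies
\begin{equation}\label{eq:colength}
e\le\ell(B/W)+d\le e+C.
\end{equation}
This subgroup determines $R$ up to $p^{CN}$ choices. When $N=O(e)$, it therefore suffices to count subgroups of $W/M$.

\begin{prop}\label{prop:finite}
Fix $p$, $r\ge1$, and $D$. A ring of order dividing $p^{De}$ and embedding dimension at most $r$ has at most $p^{(\gamma(2^r-1)+o(1))e^2}$ subrings of index $p^e$, uniformly in the ring.
\end{prop}

\begin{proof}
Put $\rho=2^r-1$. Let $(M,W)$ be a container and let $w=\ell(B/W)$. Proposition \ref{prop:product} gives $\ell(W/M)\le\rho w+C$. By Lemma \ref{lem:birkhoff}, the group $W/M$ has at most $p^{d(\rho w-d)+O(e)}$ subgroups of colength $d$. We have $d(\rho w-d)\le\gamma(\rho)(w+d)^2$. Now use \eqref{eq:colength} and let $\epsilon\to0$.
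\end{proof}

Over $\Z$ the group $W/M$ need not be killed by $p$, and we must show that its deeper layers give no advantage. This comes down to the following inequality.

\begin{lem}\label{lem:optimize}
Let $r\ge1$ and $\rho=2^r$. Let $w,h,d_1,d',\lambda_1,\lambda_2$ be nonnegative real numbers with $e=w+h+d_1+d'>0$ and
\begin{equation}\label{eq:constraints}
\lambda_2\le\lambda_1\le\rho w,\qquad\lambda_2\le(3/2)^{r-1}w+3^{r-1}h.
\end{equation}
Then $F=d_1(\lambda_1-d_1)+d'\lambda_2$ is at most $\gamma(\rho)e^2$. Equality implies $h=0$, $w=\alpha(\rho)e$, and $\lambda_1=\rho w$.
\end{lem}

\begin{proof}
Write $\gamma=\gamma(\rho)$ and $d=d_1+d'$. If $w=0$, then $F\le0$, so we scale to $w=1$. If $h>1/\rho$, then
\[
F\le\rho d\le\frac{\rho e^2}{4(1+h)}<\gamma e^2.
\]
Suppose that $h\le1/\rho$, and put $\mu_0=\rho^2/(\rho+2)$. Let $\mu=\mu_0$ if $r\ge2$, and let $\mu=1+h$ if $r=1$. In both cases $\lambda_2\le\mu$, since $(3/2)^r\le\mu_0$ for $r\ge2$. Completing squares gives
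\[
F\le\mu d+\frac{(\rho-\mu)^2}4\qquad\text{and}\qquad\gamma e^2\ge\mu e-\frac{\mu^2}{4\gamma}.
\]
Subtracting, we obtain
\[
\gamma e^2-F\ge\mu h-\frac{\rho^2}4\Big(\frac\mu{\mu_0}-1\Big)^2.
\]
The right side is $\mu_0h$ if $r\ge2$ and is $h$ if $r=1$. So $F\le\gamma e^2$. Equality forces $h=0$, $\mu=\mu_0$, and equality in both completed squares. This gives $e=\mu_0/(2\gamma)=1/\alpha(\rho)$ and $d_1=(\rho-\mu_0)/2>0$, and then $\lambda_1=\rho$.
\end{proof}

\begin{prop}\label{prop:stability}
Let $A$ be smooth of relative dimension $r\ge1$ over $\Z$, and fix $p$. Put $\rho=2^r$, $\gamma=\gamma(\rho)$, and $\alpha=\alpha(\rho)$. Then $a_{p^e}(A)\le p^{(\gamma+o(1))e^2}$.

Moreover, for each $\eta>0$ there is a $\kappa>0$ such that the following holds for large $e$. For all but $p^{(\gamma-\kappa)e^2}$ subrings $R$ of index $p^e$, there is a subgroup $W\subseteq A$, containing an ideal of $p$-power index, such that
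\begin{enumerate}
\item $\ell(R/(R\cap W))$ and $\ell(W^2/(W^2\cap R))$ are at most $\eta e$,
\item $\ell(A/W)$ and $\rk(A/W)$ differ from $\alpha e$ by at most $\eta e$, and
\item $\rk(A/W^2)\ge(\rho\alpha-\eta)e$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ be the quotient of $A$ by one of the ideals of Corollary \ref{cor:ambient}. The ring $B/pB$ has embedding dimension at most $r$. For a container $(M,W)$ in $B$, put
\[
w=\rk(B/W),\quad h=\ell(B/W)-w,\quad\lambda_1=\rk(W/M),\quad\lambda_2=\rk p(W/M).
\]
Proposition \ref{prop:product}, applied in $B/pB$, gives $\lambda_1\le\rk(B/W^2)+C\le\rho w+C$.

To bound $\lambda_2$, let $V=\{x\in B:px\in W\}$, which has colength $h$. We have $pWV\subseteq W^2$. So the image of $pW$ in $B/(W^2+M)$ is a quotient of $W/(W\cap WV)$, and the latter group embeds in $B/WV$. Proposition \ref{prop:product} with $b=3$ now gives
\[
\lambda_2\le\rk(B/WV)+C\le(3/2)^{r-1}w+3^{r-1}h+C.
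\]
Thus \eqref{eq:constraints} holds after each $\lambda_i$ is replaced by $\max(\lambda_i-C,0)$.

By Lemma \ref{lem:birkhoff}, the group $W/M$ has at most $p^{F+O(e)}$ subgroups of colength $d$, where $F$ is as in Lemma \ref{lem:optimize} for some decomposition $d=d_1+d'$. That lemma and \eqref{eq:colength} give the upper bound.

The set of tuples in Lemma \ref{lem:optimize} with $e=1$ is compact. Hence there is a $\kappa>0$, depending only on $\eta$ and $r$, such that $F\le(\gamma-3\kappa)e^2+O(e)$ unless $h$, $|w-\alpha e|$, and $|\lambda_1-\rho\alpha e|$ are all at most $\eta e/2$. Choose $\epsilon$ in Theorem \ref{thm:containers} so that $\epsilon\,\ell(B)^2\le\kappa e^2$. For large $e$, the containers that fail one of these three bounds then account for at most $p^{(\gamma-\kappa)e^2}$ subrings in total. For any other container, the preimage of $W$ in $A$ has the required properties.
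\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The lower bound in (1) is Proposition \ref{prop:lower}. The upper bound is Proposition \ref{prop:stability} over $\Z$, and follows from Corollary \ref{cor:ambient} and Proposition \ref{prop:finite} over a finite field. A prime that is invertible in $A$ does not divide the index of any subring, so (2) follows from (1) and Lemma \ref{lem:global}. For (3), take $W$ as in Proposition \ref{prop:stability} and note that
\[
\rk(A/R)\ge\rk(A/W)-\ell(R/(R\cap W))\ge(\alpha-2\eta)e.\qedhere
\]
\end{proof}

To count orders of all ranks we need a bound for number fields that is uniform in the degree.

\begin{thm}\cite{Couveignes}\label{thm:couveignes}
There is a constant $Q$ such that, for $n\ge Q$ and $H\ge1$, at most $n^{Qn\log^3n}H^{Q\log^3n}$ number fields have degree $n$ and absolute discriminant at most $H$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
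Let $e=\lfloor\frac12\log_2X\rfloor$ and $n=\lfloor3e/4\rfloor$. There are $2^{(1/8+o(1))e^2}$ subgroups of index $2^e$ in $\Z^n$ that lie between $\Z+4\Z^n$ and $\Z+2\Z^n$. Each is an indecomposable order of discriminant $4^e$. An isomorphism class contains at most $n!$ of them. This gives the lower bound.

Now let $R$ be an indecomposable order of absolute discriminant at most $X$. It has index $m\le X^{1/2}$ in its maximal order $\OO$, which is a product of $k$ rings of integers. If two distinct idempotents of $\OO$ are congruent modulo $R$, then the square of their difference is a nonzero idempotent of $R$, so they are complementary. Hence $2^k\le2m$. By Minkowski's discriminant bound, the rank $n$ of $\OO$ is $O(\log X)$.

Minkowski's bound and Theorem \ref{thm:couveignes}, together with Schmidt's polynomial bound in each degree less than $Q$ \cite{Schmidt}, show that for $3\le H\le X$ at most $H^L$ number fields have absolute discriminant $H$, where $L=O((\log\log X)^4)$. Since $\sum_{H\ge3}H^{-2}<\frac12$, there are at most $2X^{L+2}$ sequences of fields other than $\Q$ whose absolute discriminants have product at most $X$. So there are $X^{o(\log X)}$ possibilities for $\OO$.

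Let $b(p^e)$ be the largest number of subrings of index $p^e$ in a ring of order dividing $p^{8e}$ and embedding dimension at most $1$. Extend $b$ multiplicatively. The ring $\OO$ has at most $(n+1)^{4e}$ ideals of index dividing $p^{4e}$, so Proposition \ref{prop:ideal} gives $a_m(\OO)\le(n+1)^{4\log_2m}b(m)$. The first factor is $X^{o(\log X)}$. Since $b(p^e)\le p^{64e^2}$, Proposition \ref{prop:finite} and Lemma \ref{lem:global} give
\[
\log_2b(m)\le\big(\tfrac18+o(1)\big)\big(\tfrac12\log_2X\big)^2.
\]
Summing over $m$ and $\OO$ completes the proof.
\end{proof}

\section{Biased bilinear maps and the proof of Theorem \ref{thm:containers}}\label{sec:containers}

The idea is to read off a container for $R$ from a small set of its elements. This strategy goes back to Sims' enumeration of $p$-groups \cite{Sims} and to the work of Kleitman and Winston on graphs \cite{KW}. We combine it with Eberhard's bilinear form \cite{Eberhard} of a theorem of P.~M.~Neumann \cite{Neumann}, whose proof we recall.

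\begin{lem}\label{lem:neumann}
Let $\phi\colon G\times H\to Z$ be a bilinear map of finite abelian groups that vanishes on a proportion at least $\delta>0$ of all pairs. Then there are subgroups $G'\subseteq G$ and $H'\subseteq H$ such that their indices, and the order of the group generated by $\phi(G',H')$, are bounded in terms of $\delta$.
\end{lem}

\begin{proof}
The average of $1/|\phi(x,H)|$ over $x\in G$ is at least $\delta$. So the symmetric set $Y=\{x:|\phi(x,H)|\le2/\delta\}$ has density at least $\delta/2$. Let $G'$ be the subgroup it generates. Every element of $G'$ is a sum of at most $6/\delta$ elements of $Y$, because the translates of $Y$ by every third partial sum of a shortest expression are disjoint. Hence $|\phi(x,H)|\le D=(2/\delta)^{6/\delta}$ for all $x\in G'$. Define $H'$ in the same way.

Changing first $y$ and then $x$, we see that each value $\phi(x,y)$ on $G'\times H'$ is taken at least $|G'||H'|/D^2$ times. So there are at most $D^2$ values, and each has order at most $D$.
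\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:containers}]
Fix an integer $K\ge2/\epsilon$. In this proof, \emph{bounded} means bounded in terms of $p$ and $K$. Let $R\subseteq B$ be a subring.

We first find a subgroup of $R$ that contains a positive proportion of all products. For $S\subseteq R$, let $M(S)$ be the subgroup generated by the products of two elements of $S$. Choose $S$ to maximize $\ell(M(S))-K|S|$, and put $M_0=M(S)\subseteq R$. Comparing with the empty set gives $|S|\le N/K$.

Let $s=2K+1$. By the choice of $S$, for any $x_1,\ldots,x_s,y_1,\ldots,y_s\in R$ the products $x_iy_j$ generate a subgroup of $R/M_0$ of length at most $2Ks<s^2$. By the pigeonhole principle there is a relation
\[
\sum_{i,j}c_{ij}x_iy_j\in M_0
\]
with integers $|c_{ij}|<p$ that are not all zero. If the $x_i$ and $y_j$ are chosen independently and uniformly, then one such relation holds with probability at least $\delta=(2p)^{-s^2}$. We now turn this relation into bias, as in the theory of polynomials of high rank \cite{KZ}.

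We may assume that $c=c_{11}\ne0$, so that $c$ is invertible modulo $|B|$. Fix all variables other than $x_1$ and $y_1$ so that the probability remains at least $\delta$. The relation becomes
\[
(x_1+a)(cy_1+b)\in z+M_0
\]
for some fixed $a,b,z\in R$. Thus $xy\in z+M_0$ for a proportion at least $\delta$ of the pairs $(x,y)\in R^2$. For fixed $x$, the solutions $y$ form the empty set or a coset of $\{y\in R:xy\in M_0\}$. So $xy\in M_0$ also holds with probability at least $\delta$. By Lemma \ref{lem:neumann}, there is a subgroup $R_1$ of bounded index in $R$ such that $M_0$ has bounded index in $M_1=M_0+R_1R_1$.

We next find the upper member of the container. For $T\subseteq R_1$, let
\[
V(T)=\{v\in B:tv\in M_1\text{ for all }t\in T\}.
\]
This subgroup contains $R_1$. Choose $T$ to minimize $\ell(V(T))+K|T|$, and put $V=V(T)$. Then $|T|\le N/K$, and for every $x\in R_1$ the subgroup $\{v\in V:xv\in M_1\}$ has index at most $p^K$ in $V$. We apply Lemma \ref{lem:neumann} to the multiplication map $R_1\times V\to B/M_1$. It gives subgroups $R_2\subseteq R_1$ and $V_1\subseteq V$ of bounded index such that $M_1$ has bounded index in $M_2=M_1+R_2V_1$. Define
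\[
W=\{w\in V_1:wV_1\subseteq M_2\},\qquad M=M_0\cap W.
\]
The group $W$ contains $R_2\cap V_1$, which has bounded index in $R$. This proves (2). Since $M_0\subseteq R$, the index of $M$ in $M_0$ is bounded, and hence so is its index in $M_2$. As $W^2\subseteq M_2$, this proves (1).

Finally we count the pairs that arise. The pair $(M,W)$ is determined by $S$, $T$, $M_1$, $M_2$, and $V_1$. Padding with zeros, we may list $S$ and $T$ in at most $p^{2N^2/K}\le p^{\epsilon N^2}$ ways. The groups $M_1$ and $M_2$ are obtained from $M_0$ by adjoining a bounded number of elements of $B$. The group $V_1$ is cut out of $V$ by a bounded number of characters of $B$. These contribute a factor of at most $p^{CN}$ with $C$ bounded.
\end{proof}

\section{Subrings of $\Z[x]$ of given corank}\label{sec:Zx}

In this section $A=\Z[x]$ and $p$ is fixed. Every proper ideal of finite index that contains $p$ has the form $I=(p,f)$, where $f$ is monic and is unique modulo $p$. We have $\ell(A/I)=\deg f$ and $I/I^2\cong(A/I)^2$. We call a subring \emph{standard} if it lies between $\Z+I^2$ and $\Z+I$ for such an ideal.

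We show that almost all subrings of index $p^e$ are standard. We first prove an approximate version of this statement and then remove the error. Both steps use the following facts.

\begin{lem}\label{lem:Zx}
\leavevmode
\begin{enumerate}
\item Let $I$ and $J$ be ideals in a finite ring of $p$-power order, with $I$ generated by $t$ elements. Let $V\subseteq I$ and $W\subseteq J$ be subgroups, and suppose that $V$ generates $I$ as an ideal. Then $\ell(IJ/VW)\le t\,\ell(J/W)$.
\item Let $I=(p,f)\subseteq A$, and let $W\subseteq I$ be a subgroup containing an ideal of $p$-power index. Then $\ell(I^2/W^2)\le4\ell(I/W)$.
\item An $A$-module with three generators has at most $p^{6L}$ submodules of index $p^L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may extend scalars to an unramified extension of $\Z_p$ and measure lengths over it. If its residue field is large enough, then $t$ general elements $v_1,\ldots,v_t\in V$ generate $I$ at each of the finitely many maximal ideals. The map $(J/W)^t\to IJ/VW$ given by $(y_i)\mapsto\sum v_iy_i$ is then surjective.

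(2) Let $W_i\subseteq\F_p[x]$ be the reduction of $\{g\in A:p^ig\in W\}$, and let $w_i$ be its codimension. Then $\ell(A/W)=\sum w_i$ and $w_0\ge\deg f$. We have $(W^2)_{i+j}\supseteq W_iW_j$, which has codimension at most $w_i+w_j$ by Proposition \ref{prop:product}. Taking $i=\lfloor n/2\rfloor$ and $j=\lceil n/2\rceil$ and summing over $n$ gives $\ell(A/W^2)\le4\ell(A/W)-w_0$. Now subtract $\ell(A/I^2)=3\deg f$.

(3) A submodule with quotient group isomorphic to $G$ gives $|\Aut G|$ elements of $\End(G)\times G^3$, which record the action of $x$ and the images of the generators. Each of these elements determines the submodule. We have $|\End G|\le4^L|\Aut G|$, and there are at most $2^L$ groups $G$. So there are at most $8^Lp^{3L}$ submodules.
\end{proof}

We call a family of subrings of index $p^e$ \emph{negligible} if, for some $\kappa>0$, it has at most $p^{(1/3-\kappa)e^2}$ members for all large $e$.

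\begin{prop}\label{prop:coarse}
Let $0<\theta\le1/200$. Outside a negligible family, every subring $R$ of index $p^e$ satisfies $I_0^2\subseteq R\subseteq\Z+I_1$ for some ideals $I_0\subseteq I_1$ with
\[
p\in I_1,\qquad\ell(I_1/I_0)\le4\theta e,\qquad\ell(A/I_1)\ge(\tfrac23-3\theta)e.
\]
\end{prop}

\begin{proof}
Let $\eta>0$ be small compared with $\theta^2$, and let $e$ be large. The implied constants in this proof are absolute.

Outside a negligible family, $R$ has a subgroup $W$ as in Proposition \ref{prop:stability}, where now $\rho=2$ and $\alpha=\frac23$. Let $I=WA+pA=(p,f)$. Lemma \ref{lem:Zx} (1), applied with $t=1$ and $J$ the unit ideal in a finite quotient of $\F_p[x]$, gives
\[
\rk(A/W^2)\le\deg f+\rk(A/W).
\]
Also $\deg f\le\ell(A/W)$. It follows that $\deg f=\frac23e+O(\eta e)$ and $\ell(I/W)=O(\eta e)$. By Lemma \ref{lem:Zx} (2) we then have
\begin{equation}\label{eq:near}
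\ell(R/(R\cap I))=O(\eta e),\qquad\ell(I^2/(I^2\cap R))=O(\eta e).
\end{equation}

By Corollary \ref{cor:ambient}, at the cost of a factor $p^{o(e^2)}$ we may fix $I$ and an ideal $\fa\subseteq R\cap I^2$ of colength $O(e)$. From now on we consider only subrings that contain $\fa$ and satisfy \eqref{eq:near}. Put $E=I/I^2$. The image $U$ of $R\cap I$ in $E$ has dimension $e+O(\eta e)$ and codimension $e/3+O(\eta e)$. By \eqref{eq:near}, we recover $R$ from $U$ by specifying $O(\eta e)$ characters and elements of $A/\fa$. Hence the number of $R$ for which $U$ contains a given subspace of dimension $j$ is at most
\begin{equation}\label{eq:containing}
p^{(e-j)e/3+O(\eta e^2)}.
\end{equation}

Let $s=2\lfloor\theta e/8\rfloor$, and choose $v_1,\ldots,v_s\in I/\fa$ independently and uniformly. For each $R$, the probability that they all lie in $R$ and are linearly independent in $E$ is at least $p^{-se/3-O(\eta e^2)}$. So the size of any family of subrings is at most $p^{se/3+O(\eta e^2)}$ times the expected number of its members for which this event occurs. We apply this to two kinds of families.

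\begin{enumerate}
\item Fix a character $\xi$ of $A/\fa$ with $\ell(I/I_\xi)>\theta e$, and consider the subrings on which $\xi$ vanishes.

If one of these contains every $v_i$, then $\xi(v_iv_j)=0$ for all $i,j$. Let $H\subseteq I/I_\xi$ be generated by $v_1,\ldots,v_{s/2}$. If $\ell(H)<s/4$, then at least $s/4$ of these elements lie in the subgroup generated by their predecessors, which has index at least $p^s$. This has probability at most $2^sp^{-s^2/4}$. If $\ell(H)\ge s/4$, then the other $s/2$ elements are all orthogonal to $H$ with probability at most $p^{-s^2/8}$. By \eqref{eq:containing} with $j=s$, the family has at most $p^{e^2/3-s^2/8+O(\eta e^2)}$ members.

\item Fix $u\in A/\fa$ such that multiplication by $u-a$ has rank greater than $\theta e$ on $A/I$ for every $a\in\F_p$, and consider the subrings that contain $u$.

If one of these contains every $v_i$, then $U$ contains every $v_i$ and $uv_i$. Given the earlier pairs, the pair $v_i,uv_i$ fails to increase the dimension of the span in $E$ by $2$ with probability at most $(p+1)p^{2s-\theta e}\le p^{-s}$. So the span has dimension at least $3s/2$, except with probability at most $2^sp^{-s^2/4}$. We use \eqref{eq:containing} with $j=3s/2$, or with $j=s$ in the exceptional case. Again the family has at most $p^{e^2/3-s^2/8+O(\eta e^2)}$ members.
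\end{enumerate}

There are $p^{O(e)}$ choices of $\xi$ and $u$, so the union of all these families is negligible. Let $R$ lie outside it. By (1) and Proposition \ref{prop:ideal}, there is an ideal $I_0\subseteq I$ with $\ell(I/I_0)\le2\theta e$ and $I_0^2\subseteq R$.

By (2), for each $u\in R$ there is a scalar $a(u)$ such that $u-a(u)$ has rank at most $\theta e$ on $A/I$. Since $\deg f>3\theta e$, this scalar is unique and is additive in $u$. The elements $u-a(u)$ therefore form a subspace $Y\subseteq A/I$. Let $I_1/I$ be the ideal generated by $Y$. In each local factor of the principal ideal ring $A/I$, at least half of the elements of $Y$ generate this ideal. Averaging over $Y$ gives $\ell(I_1/I)\le2\theta e$. Since $R\subseteq\Z+I_1$, the proof is complete.
\end{proof}

Let $I=(p,f)$ with $\deg f=k+1$. The subrings of index $p^e$ between $\Z+I^2$ and $\Z+I$ correspond to the subspaces of $I/(I^2+p\Z)\cong\F_p^{2k+1}$ with codimension $d$ and dimension $g$, where
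\[
d=e-k,\qquad g=3k+1-e.
\]
There are $p^{k+1}$ choices of $I$, and
\begin{equation}\label{eq:exponent}
k+1+dg=\frac{e^2}3+e+1-3\Big(k-\frac{2e}3\Big)^2.
\end{equation}

\begin{prop}\label{prop:nonstandard}
The number of subrings of index $p^e$ that are not standard is $O(p^{e^2/3+4e/5})$.
\end{prop}

\begin{proof}
Fix a sufficiently small $\theta$. It is enough to count the subrings $R$ that are not standard and satisfy the conclusion of Proposition \ref{prop:coarse}. Put $\m=R\cap I_1$, so that $R=\Z+\m$. Let $I=\m A=(p,f)$, and define $k$, $d$, $g$ as above. Since $I\subseteq I_1$, we have $k+1\ge(\frac23-3\theta)e$. Hence for large $e$,
\begin{equation}\label{eq:room}
g-2d=5k+1-3e\ge e/4.
\end{equation}

We fix $I$ and count the possibilities for $\m$, which has colength $d$ in $I$. Define
\[
J=I^2\cap I_0^2,\qquad M=I^2\cap\m,\qquad W=\{w\in I:w\m\subseteq M\}.
\]
Then $J\subseteq M\subseteq\m\subseteq W$. Put $c=\ell(I^2/M)$ and $c'=\ell(I/W)$. Since $R$ is not standard, $c\ge1$. Lemma \ref{lem:Zx} (1), applied in $A/J$ to the subgroups $\m$ and $W$ of $I$, gives
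\[
1\le c\le2c'.
\]

The group $I^2/J$ embeds in $I_1^2/I_0^2$, so its length is at most $16\theta e$ by Lemma \ref{lem:Zx} (2). By Lemma \ref{lem:Zx} (3), there are $p^{O(\theta e)}$ choices for $J$. The group $M$ is cut out by at most $2c'$ characters of $I^2/J$. The group $W$ contains the kernel of the map $I\to(I^2/J)^2$ given by $w\mapsto(pw,fw)$, so it is cut out by at most $c'$ characters of a group of length at most $32\theta e$. For a given $c'$ there are therefore $p^{O(\theta c'e)}$ triples $(J,M,W)$, with an absolute implied constant.

Since $p\in\m$, the quotient $W/(M+p\Z)$ is a vector space over $\F_p$. The image of $\m$ in it has dimension $g+c$ and codimension $d-c'$. By \eqref{eq:room}, the number of choices for $\m$ is at most
\[
4p^{(d-c')(g+c)}\le4p^{dg-c'(g-2d)}\le4p^{dg-c'e/4}.
\]
If $\theta$ is small enough, then summing over $c'\ge1$ gives $O(p^{dg-e/5})$ subrings for each $I$. We now sum over $I$ and use \eqref{eq:exponent}.
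\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Zx}]
The number of pairs $(I,R)$, where $R$ has index $p^e$ and lies between $\Z+I^2$ and $\Z+I$, is
\[
\sum_kp^{k+1}\binom{2k+1}{e-k}_p.
\]
The Gaussian binomial coefficient is at most $p^{dg}\prod_{i\ge1}(1-p^{-i})^{-1}$, and is asymptotic to this when $k-2e/3$ is bounded. By \eqref{eq:exponent}, the sum is asymptotic to the expression in (1), and its $k$th term has relative weight $p^{-3(k-2e/3)^2}/\vartheta_p(e)+o(1)$.

The image of $pA$ in $I/(I^2+p\Z)$ has dimension $k$. Together with a random subspace of codimension $d$, it spans the whole space except with probability at most $p^{d-k}$. Since $d-k=-e/3+O(1)$ when $k-2e/3$ is bounded, almost all pairs satisfy $R+pA=\Z+I$.

For such a pair with $k\ge1$, the ideal $I$ is the largest ideal of $A$ inside $R+pA$, so it is determined by $R$. Moreover, $A/R$ has order $p^e$, has rank $k$, and is killed by $p^2$. It is therefore isomorphic to $(\Z/p^2\Z)^{e-k}\times(\Z/p\Z)^{2k-e}$. Together with Proposition \ref{prop:nonstandard}, this proves (1) and (2).

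For (3), every index at most $X$ other than $2^e$ has the form $2^{e-i}m$, where $1\le i\le e$ and $m<2^{i+1}$ is odd. By (1) we have $a_{2^{e-i}}(A)\ll2^{-ie/3}a_{2^e}(A)$. Since $1/(3\log_23)<\frac14$, Lemma \ref{lem:global} with $p_0=3$ gives $a_m(A)\ll2^{(i+1)^2/4}$. Hence
\[
\frac{N_A(X)}{a_{2^e}(A)}-1\ll\sum_{i=1}^e2^{\,i+(i+1)^2/4-ie/3}\le\sum_{i=1}^e2^{\,2i-ie/12},
\]
which tends to $0$.
\end{proof}

\end{document}
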